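\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sinc}{sinc}

\title{Three non-locally finite crystals from one triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerner, Post, Sabri and T\"aufer found three periodic graphs over $\Z$ with edge weights of order $k^{-2}$ and very different dynamics. The first disperses like $t^{-1/2}$, the second carries two travelling peaks which never decay, and the third has a flat band without finitely supported eigenvectors. We give a short, self-contained proof of their theorem. All three Floquet functions come from one triangle function and are piecewise quadratic. A curved piece disperses, a slanted piece translates, and a horizontal piece stays at rest. The same argument decides dispersion for all weights $c(k)/k^2$ with $c$ even and periodic.
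\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a trio of periodic graphs in which every vertex has infinitely many neighbours. For locally finite periodic graphs, there is no singular continuous spectrum~\cite{HN}, each flat band has a finitely supported eigenvector~\cite{SY}, and states in the continuous subspace travel ballistically~\cite{BS}. On the usual graph $\Z$, waves also flatten out, at the sharp rate $t^{-1/3}$~\cite{SK}.

Kerner, Post, Sabri and T\"aufer~\cite{KPST} showed how much changes if the edge weights are only assumed to be summable. In particular, they found that absolutely continuous spectrum and ballistic transport need not bring dispersion, which answers a question of~\cite{DMY} for this class. More recently, Leclerc, Sabri and Sahlsten~\cite{LSS} constructed such crystals with arbitrarily fast polynomial dispersion.

Our purpose is to give a simpler proof of the main theorem of~\cite{KPST}. For an even, summable $w\colon\Z\to[0,\infty)$ with $w(0)=0$, the adjacency operator and the position operator on $\ell^2(\Z)$ are
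\[
(\cA\psi)(n)=\sum_{k}w(k)\psi(n+k),\qquad (x\psi)(n)=n\psi(n).
\]
We say that $\psi$ \emph{spreads ballistically} if $\|x\ee^{-\ii t\cA}\psi\|/|t|$ has a limit in $(0,\infty]$ as $|t|\to\infty$, and this limit is finite whenever $\|x\psi\|<\infty$. We write $\sinc y=(\sin y)/y$, with $\sinc0=1$.

\begin{thm}[{\cite[Theorem 1.1]{KPST}}]\label{thm:main}
Let $\cA_j$ be the adjacency operator of the weight $w_j$ given below for $k\ne0$.
\begin{enumerate}[\rm(1)]
\item Let $w_1(k)=k^{-2}$. The spectrum of $\cA_1$ is purely absolutely continuous, every $\psi\neq0$ spreads ballistically, and
\[
\|\ee^{-\ii t\cA_1}\psi\|_\infty\le|t|^{-1/2}\|\psi\|_1\qquad(t\ne0).
\]
\item Let $w_2(k)=k^{-2}$ for odd $k$ and $w_2(k)=0$ for even $k$. The spectrum of $\cA_2$ is purely absolutely continuous and every $\psi\neq0$ spreads ballistically, but $\|\ee^{-\ii t\cA_2}\delta_n\|_\infty>1/\pi$ for all $t$. More precisely, if $s=\pi|t|/2>0$, then
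\begin{equation}\label{eq:tents}
\bigl|(\ee^{-\ii t\cA_2}\delta_n)(n+m)\bigr|=\frac{s}{s+|m|}\,\Bigl|\sinc\frac{\pi(|m|-s)}2\Bigr|\qquad(m\in\Z).
\end{equation}
This amplitude exceeds $1/\pi$ at the two sites $n\pm\lfloor s\rfloor$, and is at most $2/(\pi r)$ at distance $r$ from the set $\{n-s,n+s\}$.
\item Let $k^2w_3(k)=0,1,2,1$ for $k\equiv0,1,2,3\pmod4$, respectively. Then $-\pi^2/8$ is an eigenvalue of $\cA_3$ of infinite multiplicity, and all its eigenvectors have infinite support. Moreover $|(\ee^{-\ii t\cA_3}\delta_0)(0)|>1/3$ for all $t$, so there is no dispersion.
\end{enumerate}
\end{thm}

Formula~\eqref{eq:tents} describes the two travelling tents of~\cite{KPST}. The bounds following it place every maximum within distance $2$ of $n\pm s$. The peaks pass $n\pm k$ at time $t=2k/\pi$, with height $1/2$ at these sites.

The proof rests on the observation that the three sequences $k^2w_j(k)$ all come from $1-\cos ka$. One takes $a=\pi/2$ for the third, $a=\pi$ for twice the second, and the average over $a\in[0,\pi]$ for the first. Since $(1-\cos ka)/k^2$ is the Fourier coefficient of a triangle, one integral gives all three Floquet functions. They consist of parabolic and straight arcs, and the dynamics can be read off arc by arc. Table~\ref{tab} compares this with the proof in~\cite{KPST}, which is the only earlier one we know.

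\begin{table}[ht]
\small
\begin{tabular}{|p{2.7cm}|p{5.6cm}|p{4.6cm}|}
\hline
Step & In \cite{KPST} & Here\\
\hline\hline
Floquet functions & Three Fourier computations (Lemma~3.1) & One integral\\
\hline
Absolute continuity & Criterion based on the coarea formula (Theorem~6.3) & Inverse functions\\
\hline
Ballistic motion & Corollary of a theorem based on perturbation of eigenprojections (Lemma in \S\,5.3, Theorem~7.2) & Product rule, with an error bound valid at all times\\
\hline
Decay $t^{-1/2}$ & Van der Corput's lemma (Proposition~7.10) & One integration by parts\\
\hline
Tents and trapped mass & A calculation for each graph, with exceptional times treated separately (\S\,7.2.1, Theorem~7.9) & One formula for both graphs, with no exceptional times\\
\hline
\end{tabular}
\medskip
\caption{The two proofs. Numbers refer to the arXiv version of \cite{KPST}.}\label{tab}
\end{table}

Several ingredients are borrowed. From~\cite{KPST} we keep the Fourier approach, the argument in \S\,\ref{sec:flat} and the completion of the square in Lemma~\ref{lem:arc}. An equivalent form of~\eqref{eq:tents} also appears there. Writing a convex function as a mixture of triangles is the usual proof of P\'olya's criterion~\cite{Po}. Lemma~\ref{lem:speed} is the familiar Heisenberg relation for a translation-invariant Hamiltonian, which is the scalar case of the computations in~\cite{AK,BS,KPST}. The estimate of the Fresnel integral is classical. The proof does not invoke any result from these papers.

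In \S\,\ref{sec:crystals} we compute the Floquet functions. The spectral claims are proved in \S\,\ref{sec:spec} and the dynamical ones in \S\,\ref{sec:transport}. An extension to other periodic patterns, not needed for Theorem~\ref{thm:main}, is given in \S\,\ref{sec:conc}.

\section{The three crystals}\label{sec:crystals}

\subsection{Floquet transform}
Let $\T=\R/2\pi\Z$, with measure $\dd\theta/2\pi$. The unitary map $\psi\mapsto f=\sum_n\psi(n)\ee^{\ii n\theta}$ from $\ell^2(\Z)$ to $L^2(\T)$ turns $\cA$ into multiplication by the real, even, continuous \emph{Floquet function} $h(\theta)=\sum_kw(k)\ee^{\ii k\theta}$. The letter $f$ always denotes the transform of $\psi$. The transform of $\psi_t:=\ee^{-\ii t\cA}\psi$ is $\ee^{-\ii th}f$, so
\begin{equation}\label{eq:kernel}
\psi_t(m)=\sum_nK_t(m-n)\psi(n),\qquad K_t(m)=\frac1{2\pi}\int_\T\ee^{-\ii th(\theta)-\ii m\theta}\,\dd\theta .
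\end{equation}
Note that $K_t(-m)=K_t(m)$ and $K_{-t}=\overline{K_t}$.

\subsection{One triangle}
For $0\le a\le\pi$ and $|\theta|\le\pi$ put $T_a(\theta)=\pi(a-|\theta|)_+$, where $y_+=\max(y,0)$.

\begin{lem}\label{lem:symbols}
For $|\theta|\le\pi$, the Floquet functions of $\cA_1,\cA_2,\cA_3$ are
\[
h_1=\frac{(\pi-|\theta|)^2}2-\frac{\pi^2}6,\qquad
h_2=\frac\pi2\Bigl(\frac\pi2-|\theta|\Bigr),\qquad
h_3=\pi\Bigl(\frac\pi2-|\theta|\Bigr)_+-\frac{\pi^2}8 .
\]
\end{lem}

\begin{proof}
The function $T_a-a^2/2$ has mean zero, and for $k\neq0$ its $k$-th Fourier coefficient is
\begin{equation}\label{eq:triangle}
\int_0^a(a-\theta)\cos k\theta\,\dd\theta=\frac{1-\cos ka}{k^2}.
\end{equation}
This equals $w_3(k)$ for $a=\pi/2$ and $2w_2(k)$ for $a=\pi$, and its average over $a\in[0,\pi]$ is $w_1(k)$. Hence $h_3=T_{\pi/2}-\pi^2/8$, $h_2=\frac12T_\pi-\pi^2/4$ and $h_1=\frac1\pi\int_0^\pi(T_a-a^2/2)\,\dd a$.
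\end{proof}

Call $h$ \emph{piecewise quadratic} if it is continuous on $\T$, and $\T$ splits into finitely many arcs on each of which $h$ is a polynomial of degree at most two. Each $h_j$ is of this kind. The graph of $h_1$ is a single parabola over $[0,2\pi]$, that of $h_2$ has two slanted segments, and that of $h_3$ has two slanted segments and a horizontal one.

\section{Spectral types}\label{sec:spec}

\subsection{A partly flat band}\label{sec:flat}
The equation $\cA_3\psi=-\frac{\pi^2}8\psi$ reads $T_{\pi/2}f=0$. It holds exactly when $f=0$ a.e.\ on $(-\frac\pi2,\frac\pi2)$, and these $f$ form a space of infinite dimension. If $\psi$ also has finite support, then $f$ is a trigonometric polynomial vanishing on an interval, so $\psi=0$. This proves the spectral claims in Theorem~\ref{thm:main}(3).

\subsection{Absolutely continuous spectrum}
The next lemma applies to $h_1$ and $h_2$.

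\begin{lem}\label{lem:ac}
If $h$ is piecewise quadratic and constant on no arc, then $\cA$ has purely absolutely continuous spectrum.
\end{lem}

\begin{proof}
Up to finitely many points, $\T$ is a finite union of open arcs on each of which $h$ has a $C^1$ inverse. So if $B\subset\R$ is a Borel null set, then $h^{-1}(B)$ is null. The spectral measure of $\psi$ gives $B$ the mass $\frac1{2\pi}\int_{h^{-1}(B)}|f|^2\,\dd\theta=0$.
\end{proof}

\section{Transport}\label{sec:transport}

\subsection{Speed of motion}
Recall that $\|x\psi\|<\infty$ if and only if $f$ is absolutely continuous on $\T$ with $f'\in L^2(\T)$, and that then $\|x\psi\|=\|f'\|$.

\begin{lem}\label{lem:speed}
Let $h$ be piecewise quadratic. If $\|x\psi\|<\infty$, then
\begin{equation}\label{eq:speed}
\bigl|\,\|x\psi_t\|-|t|\,\|h'f\|\,\bigr|\le\|x\psi\|\qquad(t\in\R).
\end{equation}
If $\|x\psi\|=\infty$, then $\|x\psi_t\|=\infty$ for all $t$.
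\end{lem}

\begin{proof}
Since $h$ is Lipschitz on $\T$, the product rule gives $(\ee^{-\ii th}f)'=\ee^{-\ii th}(f'-\ii th'f)$. Thus $\|x\psi_t\|=\|f'-\ii th'f\|$, and \eqref{eq:speed} is the triangle inequality. If $\|x\psi_t\|$ is finite for some $t$, then \eqref{eq:speed} for the state $\psi_t$ and the time $-t$ shows that $\|x\psi\|$ is finite.
\end{proof}

Both $|h_1'|=\pi-|\theta|$ and $|h_2'|=\pi/2$ are positive a.e., so $\|h_j'f\|>0$ for $j=1,2$ and $\psi\neq0$. This proves the claims of ballistic spreading in Theorem~\ref{thm:main}.

\begin{rem}
Although we do not need it, states with $\|x\psi\|=\infty$ are ballistic in a more informative sense too. The argument is Gottlieb's~\cite{Go}. For $\|\psi\|=1$, $\sigma\in\R$ and $|t|\to\infty$,
\begin{align*}
\sum_n\ee^{\ii\sigma n/t}|\psi_t(n)|^2
&=\frac1{2\pi}\int_\T\ee^{-\ii t(h(\theta+\sigma/t)-h(\theta))}f(\theta+\sigma/t)\overline{f(\theta)}\,\dd\theta\\
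&\longrightarrow\frac1{2\pi}\int_\T\ee^{-\ii\sigma h'}|f|^2\,\dd\theta,
\end{align*}
by continuity of translations in $L^2$ and dominated convergence. So the position divided by $t$ converges in law to $-h'(\theta)$, where $\theta$ has density $|f|^2$. For $h_1$ and $h_2$ this velocity is almost surely nonzero.
\end{rem}

\subsection{Dispersion}
Let $K^I_t(m)$ denote the part of the integral in \eqref{eq:kernel} which comes from an arc $I=[\alpha-\ell,\alpha+\ell]$.

\begin{lem}[One arc]\label{lem:arc}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $h''=\kappa>0$ is constant on $I$, then $|K^I_t(m)|\le(\kappa|t|)^{-1/2}$ for $t\neq0$.
\item If $h(\alpha+u)=E-vu$ for $|u|\le\ell$, then
\begin{equation}\label{eq:packet}
K^I_t(m)=\ee^{-\ii(tE+m\alpha)}\,\frac\ell\pi\,\sinc\bigl(\ell(m-vt)\bigr).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Completing the square in $th(\theta)+m\theta$ and rescaling, we find real $b,b'$ with
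\[
|K_t^I(m)|=\frac1{2\pi}\sqrt{\frac2{\kappa|t|}}\;\Bigl|\int_b^{b'}\ee^{\ii u^2}\,\dd u\Bigr|.
\]
For $y\ge1$, integration by parts gives
\[
\Bigl|\int_1^y\ee^{\ii u^2}\dd u\Bigr|
=\Bigl|\Bigl[\frac{\ee^{\ii u^2}}{2\ii u}\Bigr]_1^y+\int_1^y\frac{\ee^{\ii u^2}}{2\ii u^2}\,\dd u\Bigr|
\le\frac12+\frac1{2y}+\frac12\Bigl(1-\frac1y\Bigr)=1 .
\]
Hence $|\int_0^y\ee^{\ii u^2}\dd u|\le2$ for all real $y$. The integral from $b$ to $b'$ is therefore at most $4$ in modulus, and $4\sqrt2<2\pi$.

(b) Substitute $\theta=\alpha+u$ and use $\int_{-\ell}^\ell\ee^{-\ii(m-vt)u}\,\dd u=2\ell\sinc(\ell(m-vt))$.
\end{proof}

Thus a straight arc contributes a profile of fixed shape which moves with velocity $v$. We now apply the lemma to the three graphs.

\subsubsection{One parabola: fast dispersion}
We have $h_1''=1$ on $I=[0,2\pi]$. So $\|K_t\|_\infty\le|t|^{-1/2}$, and \eqref{eq:kernel} gives the estimate in Theorem~\ref{thm:main}(1).

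\subsubsection{Two slanted segments: travelling tents}
By symmetry we may take $t>0$ and $m\ge0$. The two arcs of $h_2$ have $\ell=\pi/2$, $E=0$ and $\alpha=v=\pm\pi/2$. Since $\sin\frac{\pi(s+m)}2=(-1)^m\sin\frac{\pi(s-m)}2$, formula \eqref{eq:packet} gives
\begin{align*}
K_t(m)&=\frac{\ii^{-m}}2\Bigl(\sinc\frac{\pi(s-m)}2+(-1)^m\sinc\frac{\pi(s+m)}2\Bigr)\\
&=\frac{\ii^{-m}}2\Bigl(1+\frac{s-m}{s+m}\Bigr)\sinc\frac{\pi(s-m)}2 .
\end{align*}
This is \eqref{eq:tents}. At $|m|=\lfloor s\rfloor$, the first factor in \eqref{eq:tents} is at least $1/2$. The second exceeds $2/\pi$, because $\sinc y>2/\pi$ for $|y|<\pi/2$. So the amplitude there exceeds $1/\pi$, and at $t=0$ it equals $1$. The bound $2/(\pi r)$ follows from $|\sinc y|\le1/|y|$. This completes the proof of Theorem~\ref{thm:main}(2).

\subsubsection{A horizontal segment: mass at rest}
The horizontal arc of $h_3$ has $\ell=\pi/2$, $E=-\pi^2/8$ and $v=0$. The two slanted arcs have $\ell=\pi/4$, $E=\pi^2/8$ and $v=\pm\pi$. Put $\tau=\pi^2t/4$. Using \eqref{eq:packet} at $m=0$ and then taking a real part, we get
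\[
|K_t(0)|=\frac12\bigl|1+\ee^{-\ii\tau}\sinc\tau\bigr|\ge\frac12(1+\sinc2\tau)\ge\frac12\Bigl(1-\frac1\pi\Bigr)>\frac13 .
\]
Here we used that $\sinc y\ge0$ for $|y|\le\pi$ and $|\sinc y|\le1/\pi$ otherwise. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Conclusion}\label{sec:conc}

The proof also shows why such similar weights disperse so differently. If $k^2w(k)$ follows an even pattern of period $q$, all that matters is whether the edges of length divisible by $q$ are present.

\begin{prp}\label{prp:periodic}
Let $c\colon\Z\to[0,\infty)$ be even and $q$-periodic, and let $w(k)=c(k)/k^2$ for $k\ne0$.
\begin{enumerate}[\rm(i)]
\item If $c(q)>0$, then $\cA$ has purely absolutely continuous spectrum, every $\psi\ne0$ spreads ballistically, and $\|\ee^{-\ii t\cA}\psi\|_\infty\le q\,(c(q)|t|)^{-1/2}\|\psi\|_1$ for $t\ne0$.
\item If $c(q)=0$, then $\inf_t\|\ee^{-\ii t\cA}\delta_0\|_\infty>0$.
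\end{enumerate}
\end{prp}

\begin{proof}
Put $a_j=2\pi j/q$. The finite cosine expansion of $c$ can be written as
\[
c(k)=c(q)+\sum_{1\le j\le q/2}\beta_j(1-\cos ka_j),\qquad\beta_j\in\R .
\]
By \eqref{eq:triangle}, $h=c(q)h_1+\sum_j\beta_j(T_{a_j}-a_j^2/2)$. So $h$ is piecewise quadratic, with $h''=c(q)$ on each of the $q$ arcs $(a_j,a_{j+1})$. Part (i) follows from Lemmas~\ref{lem:ac}, \ref{lem:speed} and~\ref{lem:arc}(a).

In case (ii), $K_t$ is a sum of $q$ profiles of the form \eqref{eq:packet}, each bounded by a constant times $(1+|m-vt|)^{-1}$. Hence $M=\sup_t\|K_t\|_{3/2}$ is finite, and $1=\|K_t\|_2^2\le M^{3/2}\|K_t\|_\infty^{1/2}$.
\end{proof}

This answers part of \cite[Problem~9.5]{KPST}, which asks about periodic and almost periodic patterns. Our argument needs the symmetry $c(q-k)=c(k)$, so it does not cover the following case.

\begin{problem}
Let $(c_k)_{k\ge1}$ be nonnegative and $q$-periodic, with $c_{q-k}\neq c_k$ for some $0<k<q$. What is the sharp rate of dispersion for the weights $w(k)=c_{|k|}/k^2$?
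\end{problem}

\end{document}
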